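\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The optimal range of translation invariant projections]{The optimal range of translation invariant projections and a sharp form of Cohen's idempotent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a translation invariant projection of weak type $(1,1)$ on an abelian group is either convolution with a measure or, after amplification, attains the distributional bound given by the Calder\'on operator near the origin. For compact groups this determines its optimal symmetric quasi-Banach range. Without the weak type hypothesis, we show that the least $L_p$-norm of a translation invariant projection which is not given by a measure is asymptotic to $\sqrt{\pi p/(8e)}$.
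\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact abelian group. A \emph{translation invariant projection} on $G$ is an operator
$$\widehat{Ph}=m\,\widehat h,\qquad h\in L_2(G),$$
whose symbol $m$ is the indicator of a measurable subset of $\widehat G$. The Hilbert transform is $-i(2P-1)$, where $m$ is the indicator of a half-line. Half-spaces, Bohr sets and dyadic martingale transforms supply further projections of weak type $(1,1)$; this class was considered by Kwapie\'n and Pe{\l}czy\'nski \cite{KP}.

Sukochev, Tulenov and Zanin \cite[Theorem 14]{STZ} proved that every self-adjoint $L_2$-contraction of weak type $(1,1)$ on a semifinite von Neumann algebra is dominated in distribution by the Calder\'on operator
$$(Sx)(t)=\frac1t\int_0^tx(r)\,dr+\int_t^\infty x(r)\,\frac{dr}{r}.$$
They showed that the Hilbert transform and the triangular truncation attain this bound. This gave the optimal symmetric quasi-Banach ranges of these two operators, extending the work of Boyd \cite{B}. The upper estimate in \cite{STZ} is abstract, but the lower estimates come from explicit kernels. Later work has likewise dealt with particular operators, such as the multiple Hilbert transform \cite{STZ2} and the segment multiplier \cite{BKLS}. A general projection has no kernel with which one can compute.

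\begin{problem}\label{problem range}
Let $P$ be an arbitrary translation invariant projection of weak type $(1,1)$. Determine the optimal symmetric quasi-Banach range of $1\otimes P$ on a given symmetric space.
\end{problem}

Some projections do better than the Calder\'on operator. By the idempotent theorem of Cohen \cite{C} (Helson \cite{He} for the circle), $P$ is bounded on $L_1(G)$ if and only if $m$ is, almost everywhere, a finite signed sum of indicators of open cosets. Theorems \ref{calderon thm} and \ref{range thm} show that there are no other exceptions. Every other projection of weak type $(1,1)$ attains the Calder\'on bound, with an absolute constant. On compact groups all these projections therefore have the same optimal range as the conjugate function. As in \cite[Theorem 33]{STZ}, the coefficient algebra is atomless.

Without the weak type hypothesis, smaller ranges occur. The Paley projection onto the span of the coordinate functions on $\T^{\N}$ is unbounded on $L_1$, and its $L_p$-norm has order $\sqrt p$ rather than $p$. Put
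$$\lambda_p=\inf\big\{\|P\|_{L_p(G)\to L_p(G)}:\ P\text{ is unbounded on }L_1(G)\big\},\qquad p\ge2,$$
where $G$ and the translation invariant projection $P$ both vary.

\begin{problem}\label{problem gap}
Determine the growth of $\lambda_p$. In other words, find the weakest estimate on a single space $L_p$ which implies the conclusion of Cohen's theorem.
\end{problem}

Theorem \ref{gap thm} gives $\lambda_p\sim\sqrt{\pi p/(8e)}$, the Paley projection being asymptotically extremal. Below this threshold the number of cosets is bounded independently of the group.

The extensions of Cohen's theorem known to us start from a measure. Green and Sanders \cite{GS} bounded the number of cosets in terms of the norm of the measure; see also \cite{Sa}. M\'ela \cite{Me} allowed $m$ to be uniformly $\varepsilon$-close to the transform of a measure of norm at most $c\log(1/\varepsilon)$. On $\mathbb F_2^n$, Cheung, Hatami, Zhao and Zilberstein \cite{CHZZ} treated a fixed $\varepsilon$ and found that Hamming balls of radius one, the analogue of Paley's example, are then the only obstruction. On $L_p$, the contractive case is classical; see \cite{An,Ru}. We have not found in the literature any rate of growth valid for all projections outside Cohen's class. For symbols with smooth boundary, a local description in terms of Hilbert transforms is given in \cite{PST}. Our symbols have no regularity.

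Both problems are solved by letting limits of translations act on the space of $L_p$-multipliers. We show that these operators commute up to an error $O(p^{-1/2})$. For an integer-valued symbol this forces exact algebraic identities, and the failure of an identity produces either a Paley projection or a martingale transform inside $P$.

Several ideas are borrowed. Limits of translates drive the proof of Cohen's theorem in \cite{IA}. Lemma \ref{exp lemma} uses Herz's module action on multipliers \cite{Hz}, and Proposition \ref{commutator} is modelled on the Vidav--Palmer theorem \cite{BD}. The use of integrality in Lemma \ref{nilpotent} is in the spirit of the P\'olya--Carlson theorem. Proposition \ref{coset criterion} is an analytic relative of the theorem of Hrushovski and Pillay on one-based groups \cite{HP}; compare \cite{BIT}. Finding martingale transforms inside a Fourier multiplier goes back to Bourgain \cite{Bo}.

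The results are stated in Section 3. Section 4 contains the commutator estimate, and Sections 5 and 6 the structure theory. Lower estimates for the two model operators are obtained in Section 7. The main theorems are proved in Section 8, and Section 9 gives applications.

\section{Preliminaries}

The group $G$ is assumed to be compact or second countable, and compact groups have measure one. The letters $c,C$ denote positive absolute constants, $p'$ is the exponent conjugate to $p$, and $\Lambda^{(I)}$ is the direct sum of copies of a group $\Lambda$ indexed by $I$. We write $e_k$ for the unit vectors and $z_k=e^{i\theta_k}$ for the coordinates on a torus.

\subsection{Symmetric spaces and the Calder\'on operator}
We follow the notation of \cite{STZ}. Thus $\mu(t,x)$ is the decreasing rearrangement, or singular value function, of $x$, and $E(\mathcal N)$ is the operator space associated with a symmetric function space $E$ and a von Neumann algebra $\mathcal N$. Functions on $(0,1]$ are extended by zero before $S$ is applied. If $x\ge0$, then $Sx$ decreases, $t(Sx)(t)$ increases, and $Sx\le S\mu(x)$.

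For a symmetric quasi-Banach space $E\subset L_1(0,1)$, let $S[E]$ consist of the functions $y$ on $(0,1)$ with
$$\|y\|_{S[E]}=\inf\{\|x\|_E:\ \mu(y)\le S\mu(x)\}<\infty.$$
This is a symmetric quasi-Banach space, by \cite[Theorem 26]{STZ} applied to the space on $(0,\infty)$ with quasi-norm $\|\mu(x)1_{(0,1)}\|_E+\|x\|_1$.

\subsection{Multipliers and their sections}
Let $\Lambda$ be a discrete abelian group. A bounded function $f$ on $\Lambda$ defines a Fourier multiplier $T_f$ on $L_2(\widehat\Lambda)$. Put
$$\|f\|_{(p)}=\|T_f\|_{L_p\to L_p},\qquad \|f\|_{(w)}=\|T_f\|_{L_1\to L_{1,\infty}}.$$
Both quantities can be computed on trigonometric polynomials. The first is the norm of a Banach space $M_p(\Lambda)$, and $\|f\|_\infty\le\|f\|_{(p)}=\|f\|_{(p')}$. If the second is finite, we say that $f$ has \emph{weak type}. The Marcinkiewicz theorem then gives
\begin{equation}\label{marcinkiewicz}
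\|f\|_{(p)}=O(p),\qquad p\to\infty.
\end{equation}
A \emph{coset function} is a finite integer combination of indicators of cosets in $\Lambda$.

\begin{definition}
A function $F$ on an abelian group $\Lambda'$ is a \emph{section} of $f$ if, for every finite $K\subset\Lambda'$ and $\varepsilon>0$, there are $\gamma\in\Lambda$ and a homomorphism $\phi:\langle K\rangle\to\Lambda$ such that $|F(k)-f(\gamma+\phi(k))|<\varepsilon$ for all $k\in K$.
\end{definition}

Sections of sections, and pointwise limits of sections, are sections. If $f$ is integer-valued, then so is $F$, and one can require equality on $K$.

\begin{lem}\label{section lemma}
If $F$ is a section of $f$, then $\|F\|_{(p)}\le\|f\|_{(p)}$ and $\|F\|_{(w)}\le\|f\|_{(w)}$.
\end{lem}
\begin{proof}
Let $Q$ be a polynomial with spectrum $K$, viewed on the dual of $\langle K\rangle$. Let $F'=f(\gamma+\phi(\cdot))$, and let $\widehat\phi$ be the dual homomorphism. For every $\theta$, the operator $T_f$ maps the function $y\mapsto\gamma(y)Q(\theta+\widehat\phi y)$ to $y\mapsto\gamma(y)(T_{F'}Q)(\theta+\widehat\phi y)$. Integrate the inequality for $T_f$ over $\theta$, and let $\varepsilon\to0$.
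\end{proof}

\begin{lem}\label{riesz lemma}
Let $F$ be a bounded function on $\Z^{(\N)}$ which vanishes at all vectors in $\{0,\pm1\}^{(\N)}$ with at least two nonzero entries. If $F(\pm e_k)=a_\pm$ for all $k$, where $(a_+,a_-)\ne(0,0)$, then $F$ does not have weak type.
\end{lem}
\begin{proof}
The Riesz product $\prod_{k\le N}(1+\cos\theta_k)$ has $L_1$-norm one. Its image is $F(0)+\frac12\sum_{k\le N}(a_+z_k+a_-\bar z_k)$, whose $L_{1,\infty}$-quasi-norm tends to infinity by the central limit theorem.
\end{proof}

\subsection{Transference}\label{transference section}
Let $P$ be a translation invariant projection on $G$. We always choose its symbol $m$ so that, for every $\gamma_0\in\widehat G$ and finite $K\subset\widehat G$,
\begin{equation}\label{patterns}
\{\gamma:\ m(\gamma+k)=m(\gamma_0+k)\text{ for all }k\in K\}\quad\text{has positive measure.}
\end{equation}
This is automatic for compact $G$. In general, take the representative given by a multiplicative lifting of $L_\infty(\widehat G)$ which commutes with translations \cite{IT}. The set in \eqref{patterns} is then nonempty and equal to its own lifting, so it is not null. Sections and multiplier norms of $m$ refer to $\widehat G$ with the discrete topology.

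\begin{lem}\label{transference}
Let $F$ be a section of $m$ on a finitely generated group $\Lambda$, let $Q\in L_2(\widehat\Lambda)$ and let $\varepsilon>0$. There are a set $U\subset G$ with $1\le|U|<\infty$ and functions $h,g$ supported in $\widehat\Lambda\times U$ such that
$$\|(1\otimes P)h-g\|_{L_2(\widehat\Lambda\times G)}\le\varepsilon|U|^{1/2},$$
and such that, for the normalized measure on $\widehat\Lambda\times U$, the functions $|h|$ and $|g|$ are distributed as $|Q|$ and $|T_FQ|$.
\end{lem}
\begin{proof}
Choose a finite generating set $K\subset\Lambda$ such that the Fourier sum $Q_K$ satisfies $\|Q-Q_K\|_2\le\varepsilon/3$. By \eqref{patterns}, there are a homomorphism $\phi:\Lambda\to\widehat G$ and a set $A$ with $0<|A|<\infty$ such that $F(k)=m(\gamma+\phi(k))$ for $k\in K$ and $\gamma\in A$.

Let $U$ run through F{\o}lner sets of measure at least one. The probability densities $w_U=|\widehat{1_U}|^2/|U|$ have transforms $|U\cap(U+y)|/|U|$, which tend to $1$ locally uniformly. By Plancherel's theorem, $\int_Aw_U*1_A\to|A|$. Hence, given $\delta>0$, there are $U$ and a character $\gamma_0$ such that $u=\gamma_01_U$ satisfies $\|\widehat u\|_{L_2(\widehat G\setminus A)}\le\delta|U|^{1/2}$. It follows that
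$$\|(P-F(k))(u\,\phi(k))\|_2\le\delta|U|^{1/2},\qquad k\in K.$$
Put $h(\theta,y)=u(y)Q(\theta+\widehat\phi y)$ and $g(\theta,y)=u(y)(T_FQ)(\theta+\widehat\phi y)$. These have the required distributions, and the error is at most $(2\varepsilon/3+\delta\sum_{k\in K}|\widehat Q(k)|)|U|^{1/2}$.
\end{proof}

\begin{lem}\label{reduction}
For $p\ge2$ we have $\|m\|_{(p)}\le\|P\|_{L_p\to L_p}$, and $\|m\|_{(w)}\le\|P\|_{L_1\to L_{1,\infty}}$. If $m$ is a signed sum of $N$ indicators of cosets, then $P$ is convolution with a measure of norm at most $N$.
\end{lem}
\begin{proof}
The inequalities follow from Lemma \ref{transference} and Fubini's theorem; for the first, use the exponent $p'\le2$. In the last assertion, $|\sum a_jm(\gamma_j)|\le N\|\sum a_j\gamma_j\|_\infty$ for every trigonometric polynomial. The continuous function $m*w$ has the same property whenever $w$ is a probability density. By \cite[Theorem 1.9.1]{R}, it is the transform of a measure of norm at most $N$. Let $w$ run through an approximate identity and take a weak$^*$ limit.
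\end{proof}

\subsection{Limits of translates}
For an ultrafilter $s$ on $\Lambda$ and a bounded function $f$, put
$$(sf)(\gamma)=\lim_{h\to s}f(\gamma+h).$$
This is a section of $f$, so $s$ acts as a contraction on $M_p(\Lambda)$. Principal ultrafilters give the translations $\tau_h$. Let $s^{(n)}$ be the image of $s$ under multiplication by $n\in\Z$, and let $s^*=s^{(-1)}$. A composition $st$ is again given by an ultrafilter, and $(st)^*=s^*t^*$; the order is not reversed. The function
\begin{equation}\label{word section}
n\mapsto(s^{(n_1)}s^{(n_2)}\cdots f)(\gamma),\qquad n\in\Z^{(\N)},
\end{equation}
is a section of $f$, being an iterated limit of the functions $f(\gamma+\sum n_kh_k)$.

We call $f$ \emph{stable} if $stf=tsf$ for all $s,t$. The factors in any product applied to $f$ can then be permuted. By Grothendieck's double limit criterion \cite{Gr}, the pointwise closure of the translates of a stable function is weakly compact in $\ell_\infty(\Lambda)$. The weak and pointwise topologies agree on this closure.

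If $s$ contains a coset $h+V$, then it acts as $\tau_h$ on indicators of cosets of $V$. If it contains no coset of $V$, it annihilates them. Hence every coset function $f$ is stable and satisfies
\begin{equation}\label{identity}
ss^*sf=sf\qquad\text{for every ultrafilter }s.
\end{equation}

\section{Statement of the main results}

Let $\xi$ be a standard complex Gaussian variable, and let $\kappa_p=\|\xi\|_p=\Gamma(1+p/2)^{1/p}$. The first theorem solves Problem \ref{problem gap}.

\begin{thm}\label{gap thm}
\begin{enumerate}[{\rm (i)}]
\item There is an absolute constant $p_0$ such that $\lambda_p\ge\kappa_p\kappa_{p'}-1$ for all $p\ge p_0$.
\item As $p\to\infty$, both $\lambda_p$ and the $L_p$-norm of the Paley projection are asymptotic to $\sqrt{\pi p/(8e)}$.
\item For $p\ge2$ and $\lambda<\lambda_p$ there is $N=N(p,\lambda)$ with the following property. Every translation invariant projection with $\|P\|_{L_p\to L_p}\le\lambda$ is convolution with a measure of norm at most $N$. If $G$ is compact, its symbol is a signed sum of at most $N$ indicators of cosets.
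\end{enumerate}
\end{thm}

Since $\|P\|_{L_p\to L_p}\le\|P\|_{L_1\to L_1}$, this contains the qualitative form of the theorem of Green and Sanders. Our proof gives no explicit value of $N$.

The next two theorems concern Problem \ref{problem range}.

\begin{thm}\label{calderon thm}
There is an absolute constant $c>0$ with the following property. Let $P$ be a translation invariant projection of weak type $(1,1)$ which is unbounded on $L_1(G)$. For every $x\in L_1(0,1)$ there is a function $h$ on $(0,1)\times G$ such that $\mu(h)\le\mu(x)$ and
$$\mu\big(t,(1\otimes P)h\big)\ge c\,(S\mu(x))(t),\qquad 0<t<c.$$
Moreover, $\|P\|_{L_p\to L_p}\ge cp$ for all $p\ge2$.
\end{thm}

\begin{thm}\label{range thm}
Let $G$ be compact, let $\mathcal M$ be an atomless von Neumann algebra with a faithful normal tracial state, and let $\mathcal N=\mathcal M\bar\otimes L_\infty(G)$. Let $P$ be a translation invariant projection such that $1\otimes P$ is of weak type $(1,1)$ on $\mathcal N$. Then one of the following holds.
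\begin{enumerate}[{\rm (i)}]
\item $P$ is convolution with an idempotent measure.
\item For every symmetric quasi-Banach space $E\subset L_1(0,1)$, the least symmetric quasi-Banach space $F$ with $1\otimes P:E(\mathcal N)\to F(\mathcal N)$ is $F=S[E]$.
\end{enumerate}
\end{thm}

For $\mathcal M=L_\infty(0,1)$, the hypothesis says only that $P$ is of weak type $(1,1)$. For non-commutative $\mathcal M$ it is needed only for the upper estimate, and we do not know whether it follows from the scalar one.

\section{Limits of translates and an upper estimate for their commutators}

In this section $p\ge2$, $\eta=2/\sqrt p$, and all operators act on $M_p(\Lambda)$.

\begin{proposition}\label{commutator}
There is an absolute constant $C_0$ such that $\|st-ts\|\le C_0p^{-1/2}$ for all ultrafilters $s,t$ on $\Lambda$.
\end{proposition}

We call an operator \emph{real of weight at most $w$} if it is a finite sum $\sum_j(a_js_j+\bar a_js_j^*)$ with $2\sum|a_j|\le w$. Its norm is then at most $w$. Products of real operators are real, and the weights multiply.

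\begin{lem}\label{exp lemma}
If $H$ is real of weight at most $w$, then $\|e^{iH}\|\le e^{\eta w}$.
\end{lem}
\begin{proof}
Fix $f\in M_p(\Lambda)$ and $h\in\Lambda$. The function $F(\gamma,n)=f(\gamma+nh)$ on $\Lambda\times\Z$ is a section of $f$. Let $u,v$ be polynomials on $\T$. Applying $T_F$ to functions $Q\otimes u$ and integrating against $v$, we obtain
\begin{equation}\label{herz}
\Big\|\sum_n\widehat u(n)\widehat v(-n)\tau_{nh}f\Big\|_{(p)}\le\|u\|_p\|v\|_{p'}\|f\|_{(p)}.
\end{equation}
Let $a\in\mathbb C$ with $|a|\le1/(4\sqrt p)$. Take
$$u=1+2i\beta\cos\theta,\qquad v=1+2\alpha\cos(\theta-\arg a),$$
where $\alpha,\beta\ge0$ satisfy $\alpha^2=|a|\sqrt p$ and $\beta^2=|a|/\sqrt p$. Then $\|u\|_p\le\|u\|_\infty\le1+2\beta^2$. For $y\ge-1$, concavity gives $(1+y)^{p'}\le(1+y)(1+(p'-1)y)$. Therefore $\|v\|_{p'}^{p'}\le1+2(p'-1)\alpha^2$, and so $\|v\|_{p'}\le1+2\alpha^2/p$.

The operator in \eqref{herz} is $1+i(a\tau_h+\bar a\tau_{-h})$. Letting $h\to s$, we get
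$$\|1+i(as+\bar as^*)\|\le e^{2\eta|a|}.$$
For large $n$, the operator $1+iH/n$ is a convex combination of such operators with $2|a|\le w/n$. Hence $\|(1+iH/n)^n\|\le e^{\eta w}$. Let $n\to\infty$.
\end{proof}

A \emph{state} of a unital Banach algebra is a functional $\omega$ with $\|\omega\|=\omega(1)=1$. The Bohnenblust--Karlin inequality \cite[\S4]{BD} asserts that $\|X\|\le e\sup_\omega|\omega(X)|$. Lemma \ref{exp lemma} gives $|\omega(e^{itH})|\le e^{\eta w|t|}$ for real $t$. Differentiating at $t=0$, we find that
\begin{equation}\label{nearly real}
|\Im\,\omega(H)|\le\eta w.
\end{equation}

\begin{proof}[Proof of Proposition \ref{commutator}]
Since $s=\frac12(s+s^*)+i\cdot\frac1{2i}(s-s^*)$, it suffices to estimate $X=HK-KH$, where $H,K$ are real of weight at most one. Let $\delta=1/30$ and $U=e^{i\delta H}e^{i\delta K}e^{-i\delta H}e^{-i\delta K}$. Duhamel's formula, applied twice, gives
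$$U-1=-\int_0^\delta\!\!\int_0^\delta e^{iaH}e^{ibK}Xe^{i(\delta-b)K}e^{i(\delta-a)H}\,da\,db\;e^{-i\delta H}e^{-i\delta K}.$$
Thus $\|U-1+\delta^2X\|\le\delta^2(e^{4\delta}-1)\|X\|$. By Lemma \ref{exp lemma}, $\Re\,\omega(U)\le e^{4\delta\eta}$ for every state $\omega$. Hence
$$-\Re\,\omega(X)\le\delta^{-2}(e^{4\delta\eta}-1)+(e^{4\delta}-1)\|X\|.$$
Interchanging $H$ and $K$ gives the same bound for $\Re\,\omega(X)$. Since $X$ is real of weight at most two, $|\Im\,\omega(X)|\le2\eta$. Therefore $\|X\|\le C\eta+e(e^{4\delta}-1)\|X\|$. As $e(e^{4\delta}-1)<1/2$, the assertion follows.
\end{proof}

\section{Stable symbols}

We first show that stability and the identity \eqref{identity} characterize coset functions.

\begin{proposition}\label{coset criterion}
A bounded, integer-valued, stable function $f$ which satisfies \eqref{identity} is a coset function.
\end{proposition}
\begin{proof}
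Say that a coset $B$ \emph{has value $v$} if there is an ultrafilter $t$ containing $B$ such that $tf=v$ on the subgroup $B-B$.

{\bf Step 1.} Let $s$ be an ultrafilter, let $g=sf$, and let $V=\{h:\tau_hg=g\}$. We claim that $s$ contains a coset of $V$.

The pointwise closure $\Omega$ of the translates of $g$ is weakly compact. A weakly compact subset of a Banach space has a point at which the identity is weak-to-norm continuous \cite{N}. Distinct points of $\Omega$ are at distance at least one, so $\Omega$ has an isolated point. That point is a translate of $g$, and hence $g$ is isolated. By \eqref{identity},
$$\lim_{a\to s}\lim_{b\to s}\tau_{a-b}g=g.$$
Thus there is $a$ such that $a-b\in V$ for $s$-almost all $b$, which proves the claim.

Consequently, if a coset $B$ belongs to $s$, then the coset $B\cap(a+V)$ belongs to $s$ and has value $g(0)=\lim_sf$.

{\bf Step 2.} By Step 1 and compactness of the space of ultrafilters, $\Lambda$ is covered by finitely many cosets which have a value. In the same way, if $B$ has value $v$, then $\{\gamma\in B:f(\gamma)\ne v\}$ is covered by finitely many subcosets of $B$ with values different from $v$. Call these the children of $B$. Iteration produces a finitely branching forest with finitely many roots.

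Suppose that it has an infinite branch $B_1\supset B_2\supset\cdots$, with values $v_k$ witnessed by ultrafilters $t_k$. Then
\begin{equation}\label{min}
(t_kt_l^*t_lf)(0)=v_{\min\{k,l\}}.
\end{equation}
Indeed, let $j=\min\{k,l\}$. By stability we may apply $t_j$ first, and the product of the other two factors is concentrated on $B_j-B_j$.

The map $(s,t)\mapsto(stf)(0)$ is continuous in $s$ and symmetric, so it is separately continuous. Since $v_k\ne v_{k+1}$, two distinct values $v,v'$ each occur infinitely often. Let $k$ and $l$ tend to infinity along ultrafilters on $\{k:v_k=v\}$ and $\{l:v_l=v'\}$. The two iterated limits in \eqref{min} are $v$ and $v'$, contrary to separate continuity.

{\bf Step 3.} By K\"onig's lemma, the forest is finite. Every $\gamma$ lies in some node none of whose children contains it, and $f(\gamma)$ is the value of that node. Hence $f$ is constant on the atoms of the Boolean algebra generated by finitely many cosets.
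\end{proof}

The next lemma shows how \eqref{identity} can fail for a multiplier.

\begin{lem}\label{nilpotent}
Let $p\ge400$, and let $f\in M_p(\Lambda)$ be integer-valued. Let $s$ be an ultrafilter, let $\gamma\in\Lambda$, and let $\ell$ be either of the functionals $g\mapsto g(\gamma)$ and $g\mapsto(sg)(\gamma)$. Suppose that $\ell(Wf)=a(j,k)$ for every product $W$ of $j$ factors $s$ and $k$ factors $s^*$, in any order. Then
$$a(j,k)=a_0(j-k)+a_1(j,k),\qquad j,k\ge0,$$
where $a_1$ has finite support. If $a_1\ne0$ and $d$ is the maximum of $j+k$ on its support, then
\begin{enumerate}[{\rm (i)}]
\item $(\sqrt p/16)^d\le2\|f\|_{(p)}$;
\item $d=0$ if $f$ has weak type.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be the closed span in $M_p(\Lambda)$ of all the functions $Wf$. Let $Y$ be its quotient by $\{g\in X:\ell(Wg)=0\text{ for all }W\}$; we may assume that $Y\neq0$. On $Y$ the operators $s,s^*$ are commuting contractions, and Lemma \ref{exp lemma} remains valid for their real combinations. Since $\ell\circ W$ has norm at most one, the class of an integer combination of the $Wf$ is either zero or of norm at least one.

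Let $\chi$ be a character of the unital Banach algebra generated by $s,s^*$ on $Y$, and let $z=\chi(s)$. By \eqref{nearly real}, $|\chi(s^*)-\bar z|\le3\eta$. With $R=ss^*$, we get
$$|\chi(s(1-R))|\le|z|(1-|z|^2)+3\eta\le0.4+0.3<1.$$
So the powers of $s(1-R)$ tend to zero. By integrality, they eventually annihilate the class of $f$, and hence all of $Y$. The same holds for $s^*(1-R)$. Thus, for some $n$,
$$s^n(1-R)^n=(s^*)^n(1-R)^n=0\qquad\text{on }Y.$$
In particular, $R^n(1-R)^n=0$. Since $R$ is a contraction, $\ker(1-R)^2=\ker(1-R)$, and therefore $R^{n+1}=R^n$. So $\Pi=1-R^n$ is an idempotent divisible by $1-R$, whence $s^n\Pi=(s^*)^n\Pi=0$. The required decomposition is given by
$$a_0(j-k)=\ell(s^j(s^*)^kR^nf),\qquad a_1(j,k)=\ell(s^j(s^*)^k\Pi f).$$

(i) For $|z|=1$, consider the polynomial
$$q(t)=\ell\big(e^{it(zs+\bar zs^*)}\Pi f\big)=\sum_{j,k}a_1(j,k)\frac{(it)^{j+k}z^{j-k}}{j!\,k!}.$$
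Its degree is at most $d$, and $|q^{(d)}(0)|=|\sum_j\binom dja_1(j,d-j)z^{2j}|\ge1$ for a suitable $z$. By Lemma \ref{exp lemma}, $|q(t)|\le2\|f\|_{(p)}e^{2\eta t}$ for $t\ge0$. Taking the $d$-th difference at zero with step $1/(2\eta)=\sqrt p/4$, we obtain $(\sqrt p/4)^d\le2\|f\|_{(p)}(1+e)^d$.

(ii) Suppose that $d\ge1$. Choose $j,k$ with $j+k=d-1$ such that $a_1(j+1,k)$ and $a_1(j,k+1)$ are not both zero. The function
$$(l_1,l_2,\dots)\mapsto\ell\big(s^{(l_1)}s^{(l_2)}\cdots s^j(s^*)^k(1-R^n)f\big)$$
on $\Z^{(\N)}$ is a difference of two sections of $f$, so it has weak type. This contradicts Lemma \ref{riesz lemma}.
\end{proof}

\begin{cor}\label{stable cor}
A bounded integer-valued function $f$ is a coset function in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $f$ is stable and has weak type;
\item $\|f\|_{(p)}<c_0\sqrt p$ for some $p\ge400$, where $c_0=\min\{1/C_0,1/32\}$.
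\end{enumerate}
\end{cor}
\begin{proof}
In case (ii), Proposition \ref{commutator} gives $\|(st-ts)f\|_\infty<1$, so $f$ is stable as well. Apply Lemma \ref{nilpotent} with $\ell(g)=g(\gamma)$, using \eqref{marcinkiewicz} in case (i). In both cases $a_1$ vanishes off the origin, so $a(1,0)=a(2,1)$. This is \eqref{identity}, and Proposition \ref{coset criterion} applies.
\end{proof}

\section{Unstable symbols}\label{unstable section}

\begin{definition}\label{martingale def}
Let $q\in\{0,2,3,\dots\}$, and let $\varphi:\Z\to\Z$ satisfy $|\varphi|\le4$, $\varphi(1)\ne0$ and $\varphi=0$ on $q\Z$. The associated \emph{martingale family} consists of the functions
$$F_{N,J}(n)=\sum_{k\in J}\varphi(n_k)\prod_{k<j\le N}1_{q\Z}(n_j),\qquad n\in\Z^N,$$
where $N\ge1$ and $J\subset\{1,\dots,N\}$.
\end{definition}

The name is explained by the following identity, which is immediate on the Fourier side. If $\widehat\psi=0$ on $q\Z$, then
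\begin{equation}\label{transform}
T_{F_{N,J}}\big(d(\theta_1,\dots,\theta_{k-1})\psi(\theta_k)\big)=1_J(k)\,d(\theta_1,\dots,\theta_{k-1})(T_\varphi\psi)(\theta_k).
\end{equation}

Let $f$ be bounded, integer-valued and not stable, say $(stf)(\gamma)\ne(tsf)(\gamma)$. Choose an ultrafilter on $\Lambda^2$ with marginals $s$ and $t$. For a \emph{letter} $a=(a',a'')\in\Z^2$, let $s_a$ be its image under $(h',h'')\mapsto a'h'+a''h''$. Define a function on words by
$$\Phi(a_1\dots a_n)=(s_{a_1}\cdots s_{a_n}f)(\gamma).$$
Zero letters do not affect its value. For every linearly ordered set $I$, reading the entries in order turns $\Phi$ into a function on $(\Z^2)^{(I)}$. As in \eqref{word section}, this function is a section of $f$.

For letters $a,b$ and words $u,v$, put
$$D_{a,b}(u,v)=\Phi(u\,ab\,v)-\Phi(u\,ba\,v).$$
We regard $D_{a,b}$ as a function on $(\Z^2)^{(\N)}\oplus(\Z^2)^{(\N)}$ and call it a \emph{defect} of $f$. The defects are not all zero, and each is a difference of two sections of $f$. Moreover,
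\begin{equation}\label{defect norm}
\|D_{a,b}\|_{(p)}\le C_0p^{-1/2}\|f\|_{(p)},\qquad p\ge2.
\end{equation}
To see this, let $I$ consist of three consecutive copies of $\N$. Let $\sigma_a$ be the image under $k\mapsto ae_k$ of a fixed nonprincipal ultrafilter on the middle copy. Then $D_{a,b}$ is the restriction of $(\sigma_a\sigma_b-\sigma_b\sigma_a)\Phi$ to the outer copies, so Proposition \ref{commutator} and Lemma \ref{section lemma} apply.

\begin{proposition}\label{unstable prop}
Let $f$ be as above, with $|f|\le2$, and suppose that all its defects are coset functions. Then one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item There is a martingale family each member of which is a difference of two sections of $f$.
\item There are sections $F_1,F_2$ of $f$ on $\Z^{(\N)}$ which depend only on the word of nonzero entries. On words in the letters $\pm1$, they differ at the one-letter word $1$, they agree in length at least two, and they are invariant under permutations in length at least three.
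\end{enumerate}
\end{proposition}
\begin{proof}
For a word $u$, let $\langle u\rangle$ be the subgroup of $\Z^2$ generated by its letters, and let $\Sigma u$ be their sum.

{\bf Step 1.} We claim that $D_{a,b}(u,v)$ depends on $u$ and $v$ only through $\langle u\rangle$, $\Sigma u$, $\langle v\rangle$ and $\Sigma v$.

Fix $v$. Then $D=D_{a,b}(\cdot,v)$ is a coset function on $(\Z^2)^{(\N)}$. With ultrafilters $\sigma$ defined on this group as above,
$$D(u_1\dots u_n)=(\sigma_{u_1}\cdots\sigma_{u_n}D)(0).$$
Let $V$ be a subgroup of $(\Z^2)^{(\N)}$. The letters $y$ for which $\sigma_y$ contains a coset $\pi(y)$ of $V$ form a subgroup $L_V$, and $\pi$ is a homomorphism from $L_V$ to the quotient by $V$. For a coset $B$ of $V$, the number $(\sigma_{u_1}\cdots\sigma_{u_n}1_B)(0)$ is one if $\langle u\rangle\subset L_V$ and $\pi(\Sigma u)=B$, and zero otherwise. This proves the claim for $u$. The argument for $v$ is the same.

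{\bf Step 2.} Among the pairs $(u_0,v_0)$ at which some defect is nonzero, choose one for which the subgroup $L\times R=\langle u_0\rangle\times\langle v_0\rangle$ of $\Z^4$ is maximal. Fix $a,b$ with $D_{a,b}(u_0,v_0)\ne0$, and put $\Psi(w)=\Phi(u_0wv_0)$. Consider the effect on $\Psi(w)$ of interchanging two adjacent letters of $w$. By maximality and Step 1, it obeys two rules.
\begin{enumerate}[{\rm (a)}]
\item The change is zero if some letter to their left is outside $L$, or some letter to their right is outside $R$.
\item Otherwise it depends only on the two letters, the sum of the letters to their left, and the sum of the letters to their right.
\end{enumerate}

{\bf Step 3.} Suppose that $a,b\in R$. Define $q\ge0$ by $q\Z=\{n:na,nb\in L\}$. Let $w_n$ be the three-letter word $(na)(nb)(-na-nb)$. For $n\in\Z^N$, consider
$$w_{n_N}w_{n_{N-1}}\dots w_{n_1}\,(a+b).$$
Let $F_{N,J}(n)$ be the value of $\Psi$ at this word, minus its value after the first two letters of $w_{n_k}$ have been interchanged for every $k\in J$. This is a difference of two sections of $f$.

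Perform the interchanges one at a time. At the $k$-th block, the letters to the right lie in $R$ and have sum $(1-n_k)(a+b)$. The letters to the left have sum zero, and they all lie in $L$ exactly when $n_j\in q\Z$ for all $j>k$. By (a) and (b), $F_{N,J}$ has the form in Definition \ref{martingale def}, with $\varphi=F_{1,\{1\}}$. Here $|\varphi|\le4$ and $\varphi(1)=D_{a,b}(u_0,v_0)\ne0$.

If $n\in q\Z$, then $F_{N,\{1,\dots,N\}}(n,\dots,n)=N\varphi(n)$ is bounded in $N$, so $\varphi(n)=0$. In particular $q\ne1$, and (i) holds. If $a,b\in L$, the same argument applies to the reversed words.

{\bf Step 4.} In the remaining case, $\{a,b\}$ is contained in neither $L$ nor $R$. Put
\begin{align*}
F_1(n)&=\Psi\big((n_1a)(n_1b)\,(n_2a)(n_2b)\dots\big),\\
F_2(n)&=\Psi\big((n_1b)(n_1a)\,(n_2b)(n_2a)\dots\big).
\end{align*}
Then $F_1(e_1)\ne F_2(e_1)$. A two-letter block with $n_k=\pm1$ contains a letter outside $L$ and a letter outside $R$. By (a), the letters on either side of such a block can be permuted freely. This gives the other two properties in (ii).
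\end{proof}

\section{Lower estimates for the two model operators}

\subsection{The Paley projection}
A $\{0,1\}$-valued function $F$ on $\Z^{(\N)}$ is called a \emph{Paley pattern} if, on the set $\{n\in\{0,\pm1\}^{(\N)}:\sum n_k=1\}$, it takes one value at all the unit vectors and the other value everywhere else.

\begin{lem}\label{paley lemma}
If $F$ is a Paley pattern and $p\ge2$, then $\|F\|_{(p)}\ge\kappa_p\kappa_{p'}-1$.
\end{lem}
\begin{proof}
Let $Z_N=N^{-1/2}(z_1+\dots+z_N)$, and let $h(z)$ be $z$ times a polynomial in $|z|^2$. The polynomial $h(Z_N)$ has spectrum in $\{\sum n_k=1\}$, and its coefficient at $n$ is $O(N^{-\|n\|_1/2})$. There are $O(N^{d-1})$ vectors outside $\{0,\pm1\}^N$ with $\|n\|_1=d$. Their total contribution is therefore $o(1)$ in $L_2$. If $v$ denotes the second value of the pattern, then
$$T_Fh(Z_N)=v\,h(Z_N)\pm\langle h(Z_N),Z_N\rangle Z_N+o(1)\qquad\text{in }L_2.$$
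The variables $Z_N$ converge to $\xi$ in distribution, with all moments. Taking $L_{p'}$-norms, we get
$$|\mathbb E\,h(\xi)\bar\xi|\,\kappa_{p'}\le(\|F\|_{(p)}+1)\|h(\xi)\|_{p'}.$$
Polynomials in $z,\bar z$ are dense in $L_2$ of the Gaussian measure. After averaging over rotations, we may thus let $h$ tend to $z|z|^{p-2}$. This gives $\kappa_p^p\kappa_{p'}\le(\|F\|_{(p)}+1)\kappa_p^{p-1}$.
\end{proof}

\subsection{Martingale families}

\begin{lem}\label{martingale lemma}
Consider any martingale family.
\begin{enumerate}[{\rm (i)}]
\item For every $p\ge2$, some member $F$ satisfies $\|F\|_{(p)}\ge cp$.
\item Let $x\ge0$ be bounded and decreasing on $(0,1]$, and let $\varepsilon>0$. There is a random pair $(F,Q)$ with finitely many values, where $F$ is a member of the family and $Q$ is a function on the corresponding torus with $\mu(Q)\le x$, such that
$$\mathbb E\,\big|\{|T_FQ|\ge c\,(Sx)(t)\}\big|\ge ct,\qquad\varepsilon\le t\le1.$$
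\end{enumerate}
\end{lem}
\begin{proof}
{\bf Step 1.} Choose an arc $I\subset\T$ of measure $\beta\in[1/3,1/2]$ with $q\beta\in\Z$. The function $\psi=1_I-\beta$ satisfies $\widehat\psi=0$ on $q\Z$ and $|\widehat\psi(1)|=\pi^{-1}\sin\pi\beta>1/4$. Hence $\zeta=T_\varphi\psi$ satisfies $\|\zeta\|_1\ge1/4$ and $\|\zeta\|_2\le2$. It follows that $|\zeta|\ge1/8$ on a set of measure at least $2^{-8}$.

Split this set according to $I$ and the quadrant of $\zeta$. We obtain a set $I'$ with $|I'|\ge2^{-11}$, lying in $I$ or in its complement, and a unimodular constant $\omega$ such that
$$\Re(\omega\zeta)\ge1/12\qquad\text{on }I'.$$
Replacing $I$ by its complement changes only the signs of $\psi$ and $\zeta$. So we may assume that $I'\subset I$ and $1/3\le\beta\le2/3$.

{\bf Step 2.} Denote the variables on $\T^{2N}$ by $\theta_1,\theta_1',\dots,\theta_N,\theta_N'$, and let $F=F_{2N,J}$, where $J$ is the set of odd positions. Let $B_k$ be the event that $\theta_j\in I'$ and $\theta_j'\in I$ for all $j\le k$. Then $|B_k|=\rho^k$, where $\rho=\beta|I'|\in[c,2/3]$. Put $a_k=x(\rho^{k-1})$ and
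$$Q=\sum_{k=1}^Na_k1_{B_{k-1}}\big(\psi(\theta_k)-\psi(\theta_k')\big).$$
The $k$-th term is supported in $B_{k-1}\setminus B_k$ and is bounded by $a_k$. Hence $\mu(Q)\le x$. By \eqref{transform}, $T_FQ=\sum_ka_k1_{B_{k-1}}\zeta(\theta_k)$. The set $B_{k-1}\cap\{\theta_k\in I',\ \theta_k'\notin I\}$ has measure at least $\rho^k/2$, and on it
\begin{equation}\label{sum bound}
|T_FQ|\ge\tfrac1{12}(a_1+\dots+a_k).
\end{equation}
Taking $x=1$ and $k=N=\lceil p\rceil$ proves (i).

If $k\ge2$ and $\rho^{k-1}<t\le\rho^{k-2}$, then $x(t)+\int_t^1x(r)\,dr/r\le C(a_1+\dots+a_k)$. For large $N$, \eqref{sum bound} therefore gives
\begin{equation}\label{dual cesaro}
\Big|\Big\{|T_FQ|\ge c\Big(x(t)+\int_t^1x(r)\frac{dr}r\Big)\Big\}\Big|\ge ct,\qquad\varepsilon/3\le t\le1.
\end{equation}

{\bf Step 3.} On $\T^N$, let $A_k=\{\theta_1,\dots,\theta_k\in I\}$ and
$$Q'=\sum_{k=0}^{N-1}x(\beta^k)1_{A_k\setminus A_{k+1}}.$$
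Again $\mu(Q')\le x$. If $y_k$ is the mean of $Q'$ over $A_k$, the martingale expansion of $Q'$ is
$$Q'=y_0+\sum_{k=1}^Nb_k1_{A_{k-1}}\psi(\theta_k),\qquad b_k=y_k-x(\beta^{k-1}).$$
Let $F'=F_{N,J}$, where $J$ is a uniformly random subset of $\{1,\dots,N\}$. Then $T_{F'}Q'=\sum_{k\in J}b_k1_{A_{k-1}}\zeta(\theta_k)$. Pair the sets $J$ which differ only at $k$. At each point of $A_{k-1}\cap\{\theta_k\in I'\}$, one set in each pair gives $|T_{F'}Q'|\ge|b_k|/24$. Hence
\begin{equation}\label{cesaro}
\mathbb E\,\big|\{|T_{F'}Q'|\ge|b_k|/24\}\big|\ge c\beta^k.
\end{equation}

Since $x$ decreases, $y_k\ge\beta^{1-k}\int_{\beta^{N-1}}^{\beta^{k-1}}x(r)\,dr$. Let $t\ge\varepsilon$, and choose $k\ge2$ with $\beta^{k-1}<t\le\beta^{k-2}$. If $N$ is large in terms of $x$ and $\varepsilon$, then
$$\frac1t\int_0^tx(r)\,dr\le\beta^{1-k}\int_0^{\beta^{k-1}}x(r)\,dr\le2y_k\le2|b_k|+2x(t/3).$$
Thus one of the numbers $|b_k|$, $x(t/3)$ and $\int_t^1x(r)\,dr/r$ is at least $(Sx)(t)/5$. Choose between $(F,Q)$ and $(F',Q')$ with equal probabilities. Assertion (ii) follows from \eqref{dual cesaro} and \eqref{cesaro}.
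\end{proof}

\section{The least norm and the optimal symmetric quasi-Banach range}

\begin{proof}[Proof of Theorem \ref{gap thm} (i)]
Let $P$ be unbounded on $L_1(G)$. By Lemma \ref{reduction}, its symbol $m$ is not a coset function, and it suffices to estimate $\|m\|_{(p)}$ from below. Let $p$ be large. Then $\kappa_p\kappa_{p'}\le\sqrt p$, so we may assume that $\|m\|_{(p)}\le\sqrt p$. By Lemmas \ref{section lemma} and \ref{paley lemma}, it is enough to find a section of $m$ which is a Paley pattern.

Whenever Lemma \ref{nilpotent} applies to a section of $m$, its part (i) shows that $a_1(j,k)=0$ for $j+k\ge2$. In particular,
\begin{equation}\label{diagonal}
a(1,1)=a(2,2)=a(3,3)=\cdots.
\end{equation}

Suppose first that $m$ is stable. By Proposition \ref{coset criterion}, there are $s$ and $\gamma$ with $(sm)(\gamma)\ne(ss^*sm)(\gamma)$. Apply Lemma \ref{nilpotent} to $m$ with $\ell(g)=(sg)(\gamma)$. Then $a(0,0)\ne a(1,1)$. Together with \eqref{diagonal}, this says that the section \eqref{word section} of $m$ is a Paley pattern.

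Now suppose that $m$ is not stable. By \eqref{defect norm}, its defects have norm at most $C_0<c_0\sqrt p$ in $M_p$. By Corollary \ref{stable cor} (ii) they are coset functions, so Proposition \ref{unstable prop} applies. Its first alternative would give $2\sqrt p\ge cp$ by Lemma \ref{martingale lemma} (i), which is false for large $p$.

Let $F_1,F_2$ be as in the second alternative. Apply Lemma \ref{nilpotent} to $F_1$, with $s$ a nonprincipal ultrafilter on the unit vectors and $\ell(g)=(sg)(0)$. The number $\ell(WF_1)$ is the value of $F_1$ at the word $1w$, where $w$ is the word in $\pm1$ corresponding to $W$. This value is invariant under permutations of $w$, as the lemma requires. By \eqref{diagonal}, $F_1$ takes a single value $v$ on all words in $\pm1$ with sum one and length at least three. The function $F_2$ takes the same value there. Since $F_1(e_1)\ne F_2(e_1)$, one of the two differs from $v$ at the unit vectors, and it is a Paley pattern.
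\end{proof}

\begin{proof}[Proof of Theorem \ref{gap thm} (ii)]
Stirling's formula gives $\kappa_p\sim\sqrt{p/(2e)}$, and $\kappa_{p'}\to\kappa_1=\sqrt\pi/2$. The Paley projection $\mathcal P$ is unbounded on $L_1$ by Lemma \ref{riesz lemma}. In view of (i), it remains to bound its norm from above.

Let $n=\lceil p/2\rceil$ and $K_p=(n!)^{1/(2n)}$, so that $K_p\sim\sqrt{p/(2e)}$. The multinomial theorem gives $\|\sum b_kz_k\|_p\le K_p\|b\|_2$. Let $\|h\|_{p'}=1$ and $\mathcal Ph=\sum a_kz_k$. Then $\|a\|_\infty\le1$, and $\|a\|_2\le K_p$ by duality.

Given $\varepsilon>0$, choose $1<r<2$ with $\kappa_r<\kappa_1+\varepsilon$. By Lindeberg's theorem and uniform integrability, there is $M$ such that $\|\sum b_kz_k\|_r\le(\kappa_1+\varepsilon)\|b\|_2$ whenever $\|b\|_2\ge M\|b\|_\infty$. For $p'\le r$, it follows that
\[\|\mathcal Ph\|_{p'}\le\max\{M,(\kappa_1+\varepsilon)K_p\}.\qedhere\]
\end{proof}

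\begin{proof}[Proof of Theorem \ref{gap thm} (iii)]
By Lemma \ref{reduction}, it suffices to consider symbols on discrete groups. Suppose that for each $j$ there is an indicator $m_j$ on $\Lambda_j$, with $\|m_j\|_{(p)}\le\lambda$, which is not a signed sum of at most $j$ indicators of cosets. Let $m$ and $\Lambda$ be their ultraproducts along a nonprincipal ultrafilter.

A finitely generated subgroup of $\Lambda$ is finitely presented, so its inclusion lifts to homomorphisms into almost all $\Lambda_j$. Lemma \ref{section lemma} then gives $\|m\|_{(p)}\le\lambda<\lambda_p$. Thus $T_m$ is bounded on $L_1$, and $m$ is a coset function by Cohen's theorem.

Decompose $m$ as in the proof of Proposition \ref{coset criterion}. The subgroups which occur are finite intersections of stabilizers of functions $sm$. By Mazur's theorem, $sm$ is uniformly within $1/3$ of a finite convex combination of translates of $m$, and is recovered from it by rounding. So $sm$ is an ultraproduct of integer-valued functions on the $\Lambda_j$, and its stabilizer is the ultraproduct of their stabilizers. Hence $m$ is a finite signed sum of indicators of ultraproducts of cosets. By {\L}o\'s's theorem, almost every $m_j$ has a decomposition of the same length. This is a contradiction.
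\end{proof}

\begin{proof}[Proof of Theorem \ref{calderon thm}]
{\bf Step 1.} By Lemma \ref{reduction}, $m$ has weak type and is not a coset function. By Corollary \ref{stable cor} (i), it is not stable. Put $f_0=m$. If $f_j$ has a defect which is not stable, call that defect $f_{j+1}$. By \eqref{marcinkiewicz} and \eqref{defect norm},
$$1\le\|f_j\|_{(p)}=O(p^{1-j/2}),\qquad p\to\infty.$$
The process therefore stops at some $j\le2$, and $|f_j|\le2$.

The defects of $f_j$ are stable and have weak type, so they are coset functions. The second alternative of Proposition \ref{unstable prop} is excluded by Lemma \ref{riesz lemma}, applied to $F_1-F_2$. Thus there is a martingale family each member of which is a signed sum of at most eight sections of $m$. Lemma \ref{martingale lemma} (i) now gives $\|P\|_{L_p\to L_p}\ge cp$. By choosing one of these sections at random, we also see that Lemma \ref{martingale lemma} (ii) holds, with a smaller $c$, for a random pair $(F,Q)$ in which $F$ is a section of $m$.

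{\bf Step 2.} Let $x\ge0$ be bounded and decreasing on $(0,1]$, and let $0<\varepsilon,w\le1$. We claim that there is a function $h$ on $(0,w)\times G$ such that
\begin{equation}\label{local}
\begin{aligned}
|\{|h|>y\}|&\le w\,|\{x>y\}|,&&y>0,\\
\big|\{|(1\otimes P)h|\ge c\,(Sx)(t)\}\big|&\ge cwt,&&\varepsilon\le t\le1.
\end{aligned}
\end{equation}
We may assume that $x\neq0$. Let $(F_k,Q_k)$ be the values of the random pair, and let $\pi_k$ be their probabilities. Apply Lemma \ref{transference} to each, obtaining $U_k$ and $h_k$. Identify the $k$-th torus, with its measure rescaled, with an interval of length $w\pi_k/|U_k|$. These intervals can be placed disjointly in $(0,w)$. Then $h=\sum h_k$ satisfies the first inequality. The $L_2$-errors in Lemma \ref{transference} are arbitrarily small and $Sx\ge(Sx)(1)>0$ on $(0,1]$, so Chebyshev's inequality gives the second.

{\bf Step 3.} Let $x=\mu(x)\ne0$ be integrable on $(0,1)$. Since $\int_0^1x(r)\,dr/r=\infty$, we can choose $1=t_{-1}=t_0>t_1>\cdots$ such that, for $j\ge0$, we have $t_{j+1}\le t_j/2$ and
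$$\int_0^{t_{j+1}}x(r)\,dr\le\int_{t_{j+1}}^{t_j}x(r)\,dr,\qquad\int_{t_j}^1x(r)\frac{dr}r\le\int_{t_{j+1}}^{t_j}x(r)\frac{dr}r.$$
Put $x_j=x1_{(t_{j+2},t_{j-1}]}$ for $j\ge0$. Then
$$(Sx)(t)\le2(Sx_j)(t)\le2(S\mu(x_j))(t),\qquad t_{j+1}\le t\le t_j.$$
Apply Step 2 to the bounded function $r\mapsto\mu(t_{j-1}r,x_j)$, with $w=t_{j-1}/3$ and $\varepsilon=t_{j+1}/t_{j-1}$. Since $\sum_{j\ge0}t_{j-1}\le3$, the resulting functions can be placed over disjoint subintervals of $(0,1)$. Let $h$ be their sum.

Each point lies in at most three of the intervals $(t_{j+2},t_{j-1}]$. Hence
$$|\{|h|>y\}|\le\frac13\sum_j|\{x_j>y\}|\le|\{x>y\}|,$$
that is, $\mu(h)\le x$. The operator $1\otimes P$ acts separately over each subinterval, and $S$ commutes with dilations. So \eqref{local} gives, for a smaller $c$,
$$\mu\big(ct,(1\otimes P)h\big)\ge c\,(Sx)(t),\qquad0<t<1.$$
Since $(Sx)(t/c)\ge c\,(Sx)(t)$, the theorem follows.
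\end{proof}

\begin{proof}[Proof of Theorem \ref{range thm}]
Assume that (i) fails. By \cite[Theorem 14]{STZ}, there is $K<\infty$ such that $\mu((1\otimes P)A)\le KS\mu(A)$ for all $A\in L_1(\mathcal N)$. Hence $1\otimes P$ maps $E(\mathcal N)$ boundedly into $S[E](\mathcal N)$.

Suppose that it maps $E(\mathcal N)$ into $F(\mathcal N)$. Being atomless, $\mathcal M$ contains a trace-preserving copy of $L_\infty(0,1)$. Theorem \ref{calderon thm} therefore gives $1_{(0,c)}S\mu(x)\in F$ for every $x\in E$. Since $S\mu(x)$ decreases, its restriction to $(0,1)$ is a finite sum of functions whose rearrangements are dominated by $1_{(0,c)}S\mu(x)$. So this restriction belongs to $F$, and $S[E]\subset F$.
\end{proof}

\section{Applications}

For a subset $A$ of a discrete abelian group, write $P_A=T_{1_A}$. We begin with the optimal Orlicz form of Helson's theorem in the scale $L\log^\alpha L$.

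\begin{thm}
Let $A\subset\Z$ and $0<\alpha<1/2$. Then $P_A$ maps $L\log^\alpha L(\T)$ boundedly into $L_1(\T)$ if and only if $A$ differs from a periodic set by finitely many points. This is false for $\alpha=1/2$.
\end{thm}
\begin{proof}
By Tao's converse extrapolation theorem \cite{T}, a translation invariant operator which is bounded on $L_2(\T)$ and from $L\log^\alpha L(\T)$ into $L_1(\T)$ has $L_r$-norm $O((r-1)^{-\alpha})$ as $r\downarrow1$. Hence $\|1_A\|_{(p)}=O(p^\alpha)$, which is less than $\lambda_p$ for large $p$. So $1_A$ is a coset function. The converse is clear. For $\alpha=1/2$, Zygmund's inequality for lacunary coefficients shows that $\{2^k:k\in\N\}$ is a counterexample.
\end{proof}

The uniformity in Theorem \ref{gap thm} gives an $L_p$ counterpart of Littlewood's problem on exponential sums.

\begin{thm}
Let $p\ge2$ and $\lambda<\lambda_p$. Every finite set $A\subset\Z$ with more than $N(p,\lambda)$ elements satisfies $\|P_A\|_{L_p\to L_p}>\lambda$.
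\end{thm}
\begin{proof}
Otherwise $1_A$ is a signed sum of at most $N(p,\lambda)$ indicators of cosets. The infinite cosets contribute a periodic function with finite support, that is, zero. The remaining cosets are single points.
\end{proof}

The last result concerns complemented subspaces and Schur multipliers of Toeplitz type, of which the discrete triangular truncation is the basic example.

\begin{thm}
Let $A$ be a subset of a discrete abelian group $\Lambda$ such that $1_A$ is not a coset function, and let $p\ge2$.
\begin{enumerate}[{\rm (i)}]
\item Every bounded projection of $L_p(\widehat\Lambda)$ onto the closed span of $A$ has norm at least $\lambda_p$.
\item The Schur multiplier with symbol $1_A(\gamma-\gamma')$ has completely bounded norm at least $\lambda_p$ on the Schatten class $\mathcal L_p(\ell_2(\Lambda))$.
\end{enumerate}
\end{thm}
\begin{proof}
By Cohen's theorem, $\|1_A\|_{(p)}\ge\lambda_p$. Averaging a projection as in (i) over translations gives $P_A$ and does not increase the norm. For (ii), the transference theorem of Neuwirth and Ricard \cite{NR} states that, on an amenable discrete group, a Fourier multiplier and the associated Toeplitz Schur multiplier have the same completely bounded $L_p$-norm.
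\end{proof}

\end{document}
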